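\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\KP}{\mathcal K\Pi}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\PA}{PermAsso}

\begin{document}
\title{All realizations of the permuto-associahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapranov's permuto-associahedron has been realized as a polytope by Reiner and Ziegler, by Gaiffi, and by Castillo and Liu. We parametrize all of its realizations, in every dimension. Although the polytope is far from simple, its centered realization space is isomorphic to an explicit open subset of a Euclidean space. We then show that the realizations which are deformations of the nested permutohedron form a single open polyhedral cone, and we list its facets. The symmetric part of this cone is simplicial, which yields a Minkowski decomposition of the Castillo--Liu polytopes.
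\end{abstract}

\maketitle

\section{Introduction}

A \emph{realization} of a poset is a polytope having that poset as its face poset. Once one realization is known, it is natural to ask for all of them. For a simple polytope there is an easy local answer, since the facets can be perturbed independently. At a non-simple vertex, however, the facets have to satisfy equations in order to remain concurrent. By the universality theorems of Mn\"ev and Richter-Gebert \cite{RG}, such equations can produce arbitrary singularities and can exclude rational coordinates. Even the dimension of a realization space is hard to predict \cite{RSZ}.

\subsection{Motivation: the realizations of Kapranov's poset}
Throughout the paper $d\ge2$ and $n=d+1$. Kapranov \cite{Kap} introduced a poset $\KP_d$ of bracketed ordered partitions of $[n]$ in his work on MacLane's coherence theorem. Its realizations are the \emph{$d$-permuto-associahedra}. Their vertices are the fully bracketed permutations of $[n]$, their facets are the ordered partitions of $[n]$ with at least two blocks, and they are not simple when $d\ge3$.

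Reiner and Ziegler \cite{RZ} found the first realization, and Gaiffi \cite{Gai} found another. The main theorem of Castillo and Liu \cite[Theorem 6.4]{CL} attaches a polytope $\PA(\alpha,\beta)$ to each suitable pair of increasing sequences $\alpha\in\R^{d+1}$, $\beta\in\R^d$. It asserts that this polytope is a permuto-associahedron and also a \emph{generalized nested permutohedron}, meaning that its normal fan coarsens the nested braid fan of \cite{CLdef}. All these realizations are invariant under $\fS_n$.

\subsection{Our results}
We replace this existence theorem by a classification.

\begin{enumerate}
\item \emph{All permuto-associahedra} (Theorem \ref{thm:main}). Every realization is given by one formula in terms of its facets with two or three blocks and some positive weights. These data are subject only to strict inequalities. Hence the realization space is a smooth manifold of dimension
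\begin{equation}\label{eq:N}
N_d=(n+1)3^n+(n^2-13n-16)2^{n-2}-2n^2+7n+5,
\end{equation}
and rational realizations are dense in it.

\item \emph{All permuto-associahedra that are generalized nested permutohedra} (Theorem \ref{thm:nested}). They all have the same normal fan. Up to translation they form an open cone of dimension $3^n-2^{n+1}-n+2$ with exactly $n(n-1)(3^{n-2}-2^{n-3})$ facets. We list these facets and give the vertices of every polytope in the cone.

\item \emph{The symmetric ones}. They form a manifold of dimension $2d^2-3d+2$ (Corollary \ref{cor:sym}). Those that belong to the cone in (2) are exactly the positive Minkowski combinations of $\binom n2$ explicit polytopes (Theorem \ref{thm:mink}).
\end{enumerate}

The proof of (1) looks only at the faces of codimension three that lie in four facets. Each of them gives a linear relation among four facet inequalities, and for large $d$ the resulting system is heavily overdetermined. Convexity forces certain coefficients in these relations to be equal, and we show that these equalities already make the whole system consistent. The argument also applies when the subsets of $[n]$ are replaced by the faces of any polytope (Theorem \ref{thm:Q}). We do not determine the global topology of the realization space; see Question \ref{ques}.

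\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:all} treats arbitrary realizations, and Section \ref{sec:nested} treats generalized nested permutohedra. Section \ref{sec:comp} relates the results and methods to earlier work.

\section{Preliminaries}\label{sec:prelim}

Polytopes lie in $V=\{x\in\R^n:\sum x_i=0\}$ and fans lie in the dual space $W=\R^n/\R(1,\dots,1)$. For $A\subseteq[n]$ we put $e_A=\sum_{i\in A}e_i$ and $x(A)=\langle e_A,x\rangle$. We write $S+s$ and $S-s$ for adding and removing one element of a set.

\subsection{Chains, trees and cones}
Let $L$ be the poset of nonempty proper subsets of $[n]$, with strict inclusion written $<$. A \emph{chain} is a nonempty totally ordered subset of $L$, and a \emph{flag} is a chain with $d$ elements. We encode an ordered partition $(S_1,\dots,S_{k+1})$ by the chain
\[S_{k+1}<S_{k+1}\cup S_k<\dots<S_{k+1}\cup\dots\cup S_2.\]
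For a chain $J$ let $e_J=\sum_{A\in J}e_A\in W$.

A \emph{tree on $J$} is a plane rooted tree $T$ with $|J|+1$ leaves in which every internal vertex has at least two children. The $i$th smallest element of $J$ labels the lowest common ancestor of the $i$th and $(i+1)$st leaves. We write $A\preceq_TB$ if the vertex labeled $A$ equals or descends from the vertex labeled $B$. A \emph{filter} of $T$ is a nonempty subset of $J$ that is closed upwards under $\preceq_T$. The \emph{principal} filters are the sets $U_A=\{B:A\preceq_TB\}$. Define
\begin{equation}\label{eq:cone}
\sigma(J,T)=\Big\{\sum_{A\in J}u_Ae_A\ :\ 0\le u_A\le u_B\text{ whenever }A\preceq_TB\Big\}.
\end{equation}
Up to reflecting the trees, these are the cones of \cite[Section 5]{CL}.

\begin{thm}[{\cite[Theorem 6.4 and Proposition 6.6]{CL}}]\label{thm:CL}
The cones $\sigma(J,T)$ and $\{0\}$ form a fan $\Xi_d$, the \emph{nested Loday fan}. It is the normal fan of a polytope with face poset $\KP_d$.
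\end{thm}

The dimension of $\sigma(J,T)$ is the number of internal vertices of $T$. In particular the rays of $\Xi_d$ are spanned by the vectors $e_J$, and the maximal cones come from binary trees on flags. Decomposing $u$ in \eqref{eq:cone} into level sets shows that the rays of $\sigma(J,T)$ are spanned by the $e_U$ with $U$ a filter of $T$.

The \emph{nested braid fan} $\Br_d^2$ is the simplicial fan whose cones are spanned by $e_{J_1},\dots,e_{J_r}$ for nested chains $J_1\subsetneq\dots\subsetneq J_r$; see \cite{CLdef}. It refines $\Xi_d$.

\subsection{Realizations}
Our realizations are labeled. Thus a realization of $\KP_d$ is a $d$-polytope in $V$ with an order-reversing bijection between its nonempty faces and the cones of $\Xi_d$. We write $F_J$ for the facet corresponding to $e_J$. The face corresponding to $\sigma(J,T)$ has codimension $\dim\sigma(J,T)$, and it lies in $F_U$ if and only if $U$ is a filter of $T$.

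A realization is \emph{centered} if $0$ is an interior point; every realization has a centered translate. In a centered realization, let $q_J$ be the affine function that vanishes on $F_J$ and satisfies $q_J(0)=1$. The \emph{centered realization space} $\cR_d$ is the set of centered realizations, with the vertices and the functions $q_J$ as coordinates \cite{AZ,RSZ}.

The functions $q_J$ that vanish on a nonempty face $F$ are the extreme rays of a cone linearly isomorphic to the normal cone at $F$. In particular, their span has dimension $\operatorname{codim}F$. We also need the following standard fact; compare \cite[Section 2]{RSZ}.

\begin{lem}\label{lem:recognize}
Let $P$ be a $d$-polytope. Suppose that we are given a point $x_v\in V$ for each vertex $v$ and an affine function $p_F$ for each facet $F$, such that $p_F(x_v)=0$ if $v\in F$ and $p_F(x_v)>0$ otherwise. Then $v\mapsto x_v$ induces a combinatorial equivalence from $P$ to $P'=\conv\{x_v\}$, and the facet inequalities of $P'$ are $p_F\ge0$.
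\end{lem}

\begin{proof}
For a face $G$ of $P$, the equations $p_F=0$ with $F\supseteq G$ define a face of $P'$ that contains $x_v$ exactly when $v\in G$. This embeds the face lattice of $P$ in that of $P'$ as a poset. Maximal chains of faces of $P$ have $d+2$ members, so $\dim P'=d$ and the embedding preserves dimension. In both lattices an interval of length two has exactly two middle elements. Hence the set of maximal chains in the image is closed under changing one member. Such changes connect all maximal chains of faces of $P'$, so the embedding is onto.
\end{proof}

\subsection{Deformation cones}
Let $h$ be a function that is linear on each cone of a complete fan $\Sigma$, say $h=\langle\cdot,x_\sigma\rangle$ on the maximal cone $\sigma$. We use the \emph{wall-crossing criterion} \cite[Section 6.1]{CLS}: $h$ is the support function of a polytope with normal fan $\Sigma$ if and only if $\langle w,x_\sigma-x_{\sigma'}\rangle>0$ whenever $\sigma,\sigma'$ share a wall and $w$ is interior to $\sigma$. The $x_\sigma$ are then the vertices. The weak inequalities characterize the convexity of $h$, on the whole space or on a convex union of maximal cones. The convex functions $h$ form the \emph{deformation cone} of $\Sigma$.

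\section{The realization space of the permuto-associahedron}\label{sec:all}

\subsection{Seeds}
We first describe the parameters. In subscripts, a chain is written by listing its elements in increasing order.

\begin{defn}
A \emph{seed} consists of
\begin{enumerate}
\item affine functions $p_A$ and $p_{AB}$ on $V$ with value $1$ at the origin, one for each chain with one or two elements;
\item positive \emph{weights} $\lambda_{ABC}$ and $\rho_{ABC}$ for each chain with three elements, such that
\begin{equation}\label{eq:local}
\lambda_{ABC}=\lambda_{ABD}\quad\text{and}\quad\rho_{ACD}=\rho_{BCD}\qquad\text{for all }A<B<C<D\text{ in }L.
\end{equation}
\end{enumerate}
\end{defn}

A seed assigns an affine function to every longer chain $J=\{A_1<\dots<A_k\}$ as follows. For $1<i<k$ let $\lambda_i,\rho_i$ be the weights of $A_{i-1}A_iA_{i+1}$. Put $c_1=1$ and $c_i=c_{i-1}\rho_i/\lambda_i$, and define
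\begin{equation}\label{eq:pJ}
p_J=\sum_{i=1}^{k-1}c_i\,p_{A_iA_{i+1}}-\sum_{i=2}^{k-1}\frac{c_{i-1}}{\lambda_i}\,p_{A_i}.
\end{equation}
For instance, $p_{ABC}$ is a positive multiple of $\lambda_{ABC}\,p_{AB}+\rho_{ABC}\,p_{BC}-p_B$.

\begin{defn}
A seed is \emph{admissible} if $p_J(0)>0$ for all chains $J$ and the following hold for every binary tree $T$ on a flag $\pi$:
\begin{enumerate}
\item the $d$ functions $p_{U_A}$, $A\in\pi$, have linearly independent linear parts;
\item their common zero $x_{\pi,T}$ satisfies $p_J(x_{\pi,T})>0$ for every chain $J$ that is not a filter of $T$.
\end{enumerate}
\end{defn}

Admissibility involves no equations, so it is an open semialgebraic condition. The conditions \eqref{eq:local} merely identify some of the coordinates. We can now state our main theorem.

\begin{thm}\label{thm:main}
The map that sends a seed to
\[\{x\in V: p_J(x)\ge0\text{ for all chains }J\}\]
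is a bijection from the admissible seeds onto $\cR_d$, and the vertices of this polytope are the points $x_{\pi,T}$. The bijection and its inverse are given by rational functions over $\mathbb Q$ whose denominators do not vanish.

Thus $\cR_d$ is isomorphic to a nonempty open subset of $\R^{N_d}$, with $N_d$ as in \eqref{eq:N}. In particular it is a smooth manifold, and the realizations with rational vertices are dense in it.
\end{thm}

\subsection{From seeds to polytopes}
Call $X,Y\in J$ \emph{separated} if some element of $J$ lies strictly between them.

\begin{lem}\label{lem:seedquad}
For any seed and any separated $X,Y\in J$ there are $a,b,c>0$ with
\[p_J=a\,p_{J-X}+b\,p_{J-Y}-c\,p_{J-X-Y}.\]
\end{lem}

\begin{proof}
By \eqref{eq:local}, we can choose positive numbers $\lambda(A,A')$ and $\rho(A,A')$ for all $A<A'$ in $J$ so that $\lambda_{AA'A''}=\lambda(A,A')$ and $\rho_{AA'A''}=\rho(A',A'')$ for all triples in $J$. Fix $B\in J$ strictly between $X$ and $Y$.

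Write a subchain $K\subseteq J$ containing $B$ as $A_{-r}<\dots<A_0=B<\dots<A_s$. Define positive numbers $t_i$ by
\[t_0=1,\qquad t_i\,\rho(A_i,A_{i+1})=t_{i+1}\,\lambda(A_i,A_{i+1}),\]
let $\delta_i\in\{0,1,2\}$ be the number of neighbors of $A_i$ in $K$, and set
\[\hat p_K=\sum_{i=-r}^{s-1}t_i\,\rho(A_i,A_{i+1})\,p_{A_iA_{i+1}}+\sum_{i=-r}^{s}(1-\delta_i)\,t_i\,p_{A_i}.\]
This is a positive multiple of $p_K$. Indeed, this is clear if $|K|\le2$, and otherwise consecutive coefficients have the same ratios as in \eqref{eq:pJ}. The numbers $t_i$ on either side of $B$ depend only on that side of $K$, so
\[\hat p_K=\hat p_{K_{\le B}}+\hat p_{K_{\ge B}}-p_B.\]
Since $X$ and $Y$ lie on opposite sides of $B$, it follows that $\hat p_J+\hat p_{J-X-Y}=\hat p_{J-X}+\hat p_{J-Y}$.
\end{proof}

\begin{lem}\label{lem:principal}
Let $(f_J)$ be a family of vectors with $f_J\in\spn(f_{J-X},f_{J-Y},f_{J-X-Y})$ whenever $X,Y\in J$ are separated. If $U$ is a filter of a binary tree $T$ on a chain, then $f_U$ lies in the span of the vectors $f_{U_A}$ indexed by the principal filters of $T$.
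\end{lem}

\begin{proof}
If $U$ is not principal, it has two $\preceq_T$-minimal elements $X$ and $Y$. Their lowest common ancestor belongs to $U$ and separates them. The sets $U-X$, $U-Y$ and $U-X-Y$ are smaller filters, so we conclude by induction.
\end{proof}

\begin{prop}\label{prop:forward}
An admissible seed defines a centered realization with vertices $x_{\pi,T}$ and facet inequalities $p_J\ge0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:seedquad} and \ref{lem:principal}, $p_J(x_{\pi,T})=0$ for every filter $J$ of $T$. For all other chains the value is positive by admissibility. Apply Lemma \ref{lem:recognize} to the polytope of Theorem \ref{thm:CL}. The result is centered because all $p_J(0)>0$.
\end{proof}

\subsection{From polytopes to seeds}
Fix an arbitrary centered realization, with facet functions $q_J$.

\begin{lem}\label{lem:quad}
Let $X,Y\in J$ be separated. The functions $q_J,q_{J-X},q_{J-Y},q_{J-X-Y}$ span a three-dimensional space $E_{XY}$ that contains no other facet function. Any three of them are linearly independent, and
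\[q_J=a\,q_{J-X}+b\,q_{J-Y}-c\,q_{J-X-Y}\qquad\text{for some }a,b,c>0.\]
\end{lem}

\begin{proof}
There is a tree $T$ on $J$ whose root is labeled by $J-X-Y$ and has two internal children, labeled $X$ and $Y$. Its filters are the four chains in the statement, so the corresponding face has codimension three and lies in exactly these four facets. Since $e_J+e_{J-X-Y}=e_{J-X}+e_{J-Y}$, the cone $\sigma(J,T)$ is a cone over a quadrilateral in which $J$ is opposite to $J-X-Y$. The cone spanned by the four functions has the same face poset, and the claims follow.
\end{proof}

In particular, for $A<B<C$ there are unique numbers $\lambda_{ABC}$ and $\rho_{ABC}$ such that
\begin{equation}\label{eq:weights}
\lambda_{ABC}\,q_{AB}+\rho_{ABC}\,q_{BC}-q_B\in\R\,q_{ABC}.
\end{equation}
Both are positive, and the left side is a positive multiple of $q_{ABC}$.

\begin{lem}\label{lem:local}
The weights defined by \eqref{eq:weights} satisfy \eqref{eq:local}.
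\end{lem}

\begin{proof}
Denote the elements of a four-element chain by $1<2<3<4$. We claim that
\[q_2,\quad q_{12},\quad q_{23},\quad q_{234},\quad q_{24}\]
are linearly independent. Take the binary tree on this chain in which the root $2$ has children $1$ and $3$, and $4$ is a child of $3$. Its face has codimension four and its principal filters are $2,12,23,234$. By Lemmas \ref{lem:quad} and \ref{lem:principal}, the first four functions span all facet functions vanishing on this face, so they are independent. The fifth does not vanish on the face, because $24$ is not a filter. This proves the claim.

Now work modulo $\spn(q_{23},q_{24},q_{234})$. Lemma \ref{lem:quad} for the pair $\{1,4\}$ shows that $q_{1234}$ is a positive multiple of $q_{123}$, hence of $\lambda_{123}q_{12}-q_2$. For the pair $\{1,3\}$ it shows that $q_{1234}$ is a positive multiple of $q_{124}$, hence of $\lambda_{124}q_{12}-q_2$. By the claim, $q_{12}$ and $q_2$ are independent in the quotient. Therefore $\lambda_{123}=\lambda_{124}$. The mirror argument gives $\rho_{134}=\rho_{234}$.
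\end{proof}

So the functions $p_A=q_A$ and $p_{AB}=q_{AB}$, together with the weights \eqref{eq:weights}, form a seed. The next proposition says that it remembers the whole polytope.

\begin{prop}\label{prop:backward}
For this seed, $p_J$ is a positive multiple of $q_J$ for every chain $J$.
\end{prop}

\begin{proof}
This holds by construction for $|J|\le3$. Let $|J|\ge4$, assume the statement for smaller chains, and denote four elements of $J$ by $1<2<3<4$. By Lemma \ref{lem:seedquad} and induction, $p_J$ lies in each of the spaces $E_{13},E_{14},E_{24}$ attached to $J$ by Lemma \ref{lem:quad}. These are distinct three-dimensional spaces, so
\[E_{13}\cap E_{14}=\spn(q_J,q_{J-1}),\qquad E_{14}\cap E_{24}=\spn(q_J,q_{J-4}).\]
As $q_J,q_{J-1},q_{J-4}$ are independent, we get $p_J\in\R\,q_J$. In the basis $q_{J-1},q_{J-4},q_{J-1-4}$ of $E_{14}$, both $p_J$ and $q_J$ have positive first coordinate. Hence the multiple is positive.
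\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:forward} the map takes values in $\cR_d$. It is injective, since the weights are recovered from \eqref{eq:weights}. Given a centered realization, Proposition \ref{prop:backward} provides a seed that defines it. By Lemma \ref{lem:principal}, the $d$ functions indexed by the principal filters at a vertex have that vertex as their only common zero. So the seed is admissible, and the map is onto.

The map is given by \eqref{eq:pJ} and Cramer's rule. For the inverse we express $q_B$ in terms of the independent vectors $q_{AB},q_{BC},q_{ABC}$, which only requires dividing by their Gram determinant.

It remains to count the coordinates of a seed. There are $2^n-2$ chains with one element and $3^n-3\cdot2^n+3$ with two, for a total of $3^n-2^{n+1}+1$. Condition \eqref{eq:local} says that $\lambda_{ABC}$ depends only on $A$, $B$ and the connected component of $C$ in the poset $L_{>B}$. This poset is empty if $|B|=n-1$, has two components if $|B|=n-2$, and is connected otherwise. So the number of independent weights $\lambda$ is
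\[\omega=(3^n-3\cdot2^n+3)-n(2^{n-1}-2)+\binom n2(2^{n-2}-2).\]
By complementation there are equally many weights $\rho$. Finally, $d(3^n-2^{n+1}+1)+2\omega=N_d$.
\end{proof}

\begin{ex}
We have $N_2=24$, as expected for a dodecagon. Next, $N_3=198$ is the number of edges plus six, in agreement with the Legendre--Steinitz theorem. For $d=4$ there are $1680$ vertices, $540$ facets and $7920$ incidences. Subtracting equations from unknowns, which is the ``natural guess'' of \cite{RSZ}, gives $4(1680+540)-7920=960$. The true dimension is $N_4=1000$.
\end{ex}

\subsection{Consequences}
For non-simple polytopes the dimension of the deformation cone can depend on the realization. Here it does not.

\begin{cor}\label{cor:def}
The deformation cone of every $d$-permuto-associahedron has dimension $3^n-2^{n+1}-n+2$ modulo translations.
\end{cor}

\begin{proof}
Center the polytope and write $p_J=p_J(0)-r_J$, so that the $r_J\in W$ span the rays of the normal fan. Consider the functions $h$ that are linear on each cone of this fan. By Lemma \ref{lem:seedquad}, such a function is determined by the numbers $h_K=h(r_K)$ with $|K|\le2$.

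Conversely, choose these numbers arbitrarily and replace each $p_K$ by $h_K-r_K$ in \eqref{eq:pJ}. We obtain functions $h_J-r_J$ that still satisfy Lemma \ref{lem:seedquad}, whose proof does not use the values at the origin. By Lemma \ref{lem:principal}, those belonging to one maximal cone have a common zero. Hence $r_J\mapsto h_J$ extends linearly to each cone. The space of functions $h$ therefore has dimension $3^n-2^{n+1}+1$. The deformation cone is full-dimensional in it, and translations account for $d$ dimensions.
\end{proof}

A realization is \emph{symmetric} if $gF_J=F_{gJ}$ for all $g\in\fS_n$ and all $J$. It is then the convex hull of the orbit of the $(d-1)$-associahedron $F_{\pi_0}$, where $\pi_0=\{[1]<\dots<[d]\}$. Most associahedra cannot play this role.

\begin{cor}\label{cor:sym}
The symmetric realizations form a space isomorphic to a nonempty open subset of $\R^{2d^2-3d+2}$. For $d\ge4$, a generic $(d-1)$-associahedron is not affinely isomorphic to the facet $F_{\pi_0}$ of any of them.
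\end{cor}

\begin{proof}
Symmetric realizations exist \cite{CL} and are centered. The bijection of Theorem \ref{thm:main} is equivariant, so they correspond to the admissible invariant seeds. An invariant seed is determined by its restriction to $\pi_0$. In the coordinates $y_k=x([k])$, the function $p_{[i]}$ may involve only $y_i$, and $p_{[i][j]}$ only $y_i$ and $y_j$. There are $\binom{d-1}2$ independent weights of each kind. The total is $d+2\binom d2+2\binom{d-1}2=2d^2-3d+2$.

Let $\psi$ be a map $y_k\mapsto s_ky_k+t_k$ close to the identity. For $K\subseteq\pi_0$ with $|K|\le2$ write $p_K\circ\psi=\kappa_Kp'_K$, where $p'_K(0)=1$. The functions $p'_K$ and the weights $\lambda_{ABC}\kappa_{AB}/\kappa_B$ and $\rho_{ABC}\kappa_{BC}/\kappa_B$ define an invariant seed. It is admissible by openness, and its facet at $\pi_0$ is $\psi^{-1}(F_{\pi_0})$. No $y_k$ is constant on $F_{\pi_0}$, since this facet meets $F_{[k]}$ and differs from it. So different maps $\psi$ give different realizations.

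Thus the semialgebraic map sending a symmetric realization to the affine class of $F_{\pi_0}$ has fibers of dimension at least $2d$. Its image has dimension at most $(d-2)(2d-1)$. On the other hand, a $(d-1)$-associahedron is simple with $(d+2)(d-1)/2$ facets, so its affine classes form a manifold of dimension $(d-2)(d^2-1)/2$. This is larger when $d\ge4$.
\end{proof}

\subsection{Replacing the simplex by any polytope}
The poset $L$ consists of the nonempty proper faces of a simplex. In this subsection only, let $L$ be the poset of nonempty proper faces of any $d$-polytope $Q\subset W$ with $0$ in its interior, and let $e_A$ be a relative interior point of the face $A$.

\begin{thm}\label{thm:Q}
The cones \eqref{eq:cone} and $\{0\}$ form the normal fan of a $d$-polytope $K(Q)$. The map of Theorem \ref{thm:main} is an isomorphism from the admissible seeds on $L$ onto the centered realization space of $K(Q)$. This space is therefore smooth and has dense rational points, whatever the realization space of $Q$ may be.
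\end{thm}

\begin{proof}
The cones spanned by $\{e_A:A\in J\}$ form the barycentric subdivision of the face fan of $Q$. It is obtained by stellar subdivisions, so it is the normal fan of a polytope \cite{ES}; let $h_0$ be its support function. For a point $\sum_{A\in\pi} u_Ae_A$ in the cone of a flag $\pi$, let $u_k$ be the coefficient of the face of dimension $k-1$. Then
\[g=\sum_{1\le i\le j\le d}\max(u_i,\dots,u_j)\]
is a well-defined continuous function on $W$. In the variables $u_k$ it is the support function of Loday's associahedron \cite[Section 8]{Pos}. So it is convex on the cone of $\pi$, and its domains of linearity there are the $\sigma(\pi,T)$ with $T$ binary. For small $\varepsilon>0$ the function $h_0+\varepsilon g$ is strictly convex across the barycentric walls as well. Hence it is the support function of a polytope whose maximal normal cones are the $\sigma(\pi,T)$. Their faces are as in $\Xi_d$, since \eqref{eq:cone} involves one flag at a time.

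Apart from the final count, the proof of Theorem \ref{thm:main} uses only the existence of this polytope and the description \eqref{eq:cone}, so it applies unchanged.
\end{proof}

\section{Realizations by generalized nested permutohedra}\label{sec:nested}

We return to subsets of $[n]$. Consider real numbers $b(A)$ for $A\subseteq[n]$ and $m(A,B)$ for $A\subsetneq B\subseteq[n]$, with the conventions
\[b(\emptyset)=b([n])=0,\qquad m(\emptyset,B)=m(A,[n])=0.\]
For a chain $J=\{A_1<\dots<A_k\}$ put
\[b_J=\sum_{i=1}^kb(A_i)-\sum_{i=1}^{k-1}m(A_i,A_{i+1}),\]
and let $P(b,m)=\{x\in V:\langle e_J,x\rangle\le b_J\text{ for all chains }J\}$. We need two families of linear forms. For $a\in A\subsetneq B$ and $c\notin B$, let
\[\mu(A,B;a,c)=m(A,B)-m(A-a,B)-m(A,B+c)+m(A-a,B+c).\]
For a two-element set $\{i,j\}$ disjoint from $A$, and $B=A+i+j$, let
\[\nu(A;i,j)=\sum_{X\in\{A+i,\,A+j\}}\big(b(X)-m(A,X)-m(X,B)\big)-b(A)-b(B)+3m(A,B).\]
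Finally, let $T$ be a binary tree on a flag $\pi$. For $B\in\pi$ let $B^-\subsetneq B\subsetneq B^+$ be the neighbors of $B$ in $U_B\cup\{\emptyset,[n]\}$. Define $v_{\pi,T}\in V$ by
\begin{equation}\label{eq:vertex}
v_{\pi,T}(B)=b(B)-m(B^-,B)-m(B,B^+)+m(B^-,B^+)\qquad(B\in\pi).
\end{equation}

\begin{thm}\label{thm:nested}
A polytope in $V$ is both a $d$-permuto-associahedron and a generalized nested permutohedron if and only if it equals $P(b,m)$ for a pair $(b,m)$ satisfying all the inequalities
\begin{equation}\label{eq:ineq}
\mu(A,B;a,c)>0,\qquad\nu(A;i,j)>0.
\end{equation}
This pair is unique, the normal fan is $\Xi_d$, and the vertices are given by \eqref{eq:vertex}. The $n(n-1)(3^{n-2}-2^{n-3})$ forms in \eqref{eq:ineq} are in bijection with the facets of the deformation cone of $\Xi_d$.
\end{thm}

\subsection{Uniqueness of the normal fan}

\begin{prop}\label{prop:unique}
If the normal fan $\Sigma$ of a $d$-permuto-associahedron coarsens $\Br_d^2$, then $\Sigma=\Xi_d$.
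\end{prop}

\begin{proof}
Every ray of $\Sigma$ is a ray of $\Br_d^2$ and the two fans have equally many rays, so they have the same rays. This settles $d=2$; let $d\ge3$. A combinatorial isomorphism $\Xi_d\to\Sigma$ induces a permutation $\phi$ of the set of chains. Call $|\phi(J)|$ the \emph{color} of $J$. Each cone of $\Sigma$ is triangulated by $\Br_d^2$ without new rays, which gives:
\begin{itemize}
\item[$(*)$] If a tree has $k$ internal vertices, then each of its filters belongs to a set of $k$ filters whose images under $\phi$ are pairwise nested. These $k$ filters have distinct colors.
\end{itemize}
We also use the following remark. Delete all but one of the elements of a chain $K$, one at a time, so that the deleted elements always form an interval of $K$. Then $K$ and the sets obtained are all the filters of a binary tree on $K$ whose internal vertices form a path. By $(*)$ they have distinct colors.

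\emph{Step 1: for each flag there is a permutation $\theta$ of $[d]$ such that every subchain $J$ has color $\theta(|J|)$.}
Identify the flag with $[d]$, and call the maximal intervals of $[d]\setminus J$ the \emph{gaps} of $J$. The complements of $[a,b]$ and $[a+1,b+1]$ occur in two deletion sequences for $K=[d]$ that agree in all other terms. Each sequence uses all $d$ colors, so the two complements have the same color. This defines $\theta$ and proves the claim for sets with at most one gap.

Let $J$ have $g\ge2$ gaps, let $s$ be the number of its elements between the first two gaps, and let $k=|J|$. We use lexicographic induction on $(g,s,-k)$. Delete those $s$ elements from left to right, and then go on deleting elements adjacent to the first gap. The resulting sets have sizes $k-1,\dots,1$ and precede $J$ in the induction. By the remark, the color of $J$ is none of $\theta(1),\dots,\theta(k-1)$.

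Next take the tree on $[d]$ with root labeled $J$ and a binary comb in each gap, arranged so that filters fill the first gap from its left end and the other gaps from their right ends. Every filter other than $J$ is larger than $J$, and has either fewer gaps or the same pair $(g,s)$. By induction its color is among $\theta(k+1),\dots,\theta(d)$. The tree has $d-k+1$ internal vertices, so by $(*)$ the color of $J$ differs from all of these. It is therefore $\theta(k)$.

\emph{Step 2: $\phi$ is a combinatorial automorphism of $\Br_d^2$.}
Let $J\subsetneq K$ be chains. Take a tree on $K$ with root labeled $J$ and all other internal vertices binary. It has $|K|-|J|+1$ internal vertices, and all its filters lie between $J$ and $K$. By Step 1 the filters provided by $(*)$ have distinct sizes, so they include $J$ and $K$. Thus $\phi$ maps nested pairs to nested pairs. Being a permutation of a finite set, it does so bijectively.

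\emph{Step 3: $\phi$ preserves $\Xi_d$.}
Two flags that differ in one element share subchains of sizes $1,\dots,d-1$, so $\theta$ does not depend on the flag. Consider a cone of $\Br_d^2$ of codimension two, in which the sizes $i<j$ are missing. It lies in $4$ maximal cones if $j>i+1$, in $6$ if $j=i+1<d$, and in $8$ or $12$ if $(i,j)=(d-1,d)$. So $\theta$ is an automorphism of the path $1,2,\dots,d$ that fixes its last edge. As $d\ge3$, it is the identity.

It follows that $\phi$ preserves size and inclusion, and so is induced by a permutation of $L$. Two elements of a flag are consecutive exactly when the chain obtained by deleting both lies in six flags. Hence on each flag $\phi$ preserves or reverses the order. It therefore sends the set of filters of a binary tree on a flag to another set of this kind. So the maximal cones of $\Sigma$ are those of $\Xi_d$.
\end{proof}

\subsection{The deformation cone of the nested Loday fan}

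\begin{lem}\label{lem:PL}
For each pair $(b,m)$ there is a function $h$ on $W$ that equals $\langle\cdot,v_{\pi,T}\rangle$ on each maximal cone $\sigma(\pi,T)$, and $h(e_J)=b_J$. Every function that is linear on the cones of $\Xi_d$ arises from exactly one pair.
\end{lem}

\begin{proof}
Let $B$ be a $\preceq_T$-minimal element of a filter $U$. Its neighbors in $U\cup\{\emptyset,[n]\}$ are $B^-$ and $B^+$, so $b_U-b_{U-B}=v_{\pi,T}(B)$, where $b_\emptyset=0$. By induction $\langle e_U,v_{\pi,T}\rangle=b_U$. The linear pieces thus agree on common rays, and hence on common faces.

A function that is linear on the cones of $\Xi_d$ is determined by its values on the $e_J$ with $|J|\le2$, because of the relations $e_J+e_{J-X-Y}=e_{J-X}+e_{J-Y}$ for separated $X,Y$. These values are matched by exactly one pair, namely $b(A)=h(e_A)$ and $m(A,B)=h(e_A)+h(e_B)-h(e_A+e_B)$.
\end{proof}

\begin{lem}\label{lem:walls}
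The function $h$ is strictly convex across all walls of $\Xi_d$ if and only if \eqref{eq:ineq} holds. It is convex if and only if the corresponding weak inequalities hold.
\end{lem}

\begin{proof}
There are two kinds of walls. The first comes from a tree on a flag with one ternary vertex, labeled by $B<C$. Let $A$ and $D$ be the neighbors of this pair in $U_B\cup\{\emptyset,[n]\}$. Let $v$ and $v'$ be the points of the two adjacent binary trees, with $B$ above $C$ for $v$ and $C$ above $B$ for $v'$. By \eqref{eq:vertex}, they agree on all other members of the flag, and
\[v(B)-v'(B)=v'(C)-v(C)=m(B,C)-m(A,C)-m(B,D)+m(A,D).\]
Call this number $M$. Since $u_B\ge u_C$ on the cone of $v$, the wall-crossing condition is $M>0$. Every quadruple $A\subsetneq B\subsetneq C\subsetneq D$ of subsets of $[n]$ occurs. If $A=B-a$ and $D=C+c$, then $M=\mu(B,C;a,c)$. In general $M$ is a nonempty sum of forms $\mu$, by telescoping along the flag from $A$ to $B$ and from $C$ to $D$. So these walls impose exactly the conditions $\mu>0$.

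A wall of the second kind comes from a binary tree on a chain $J$ with $d-1$ elements. Then $J\cup\{\emptyset,[n]\}$ has consecutive members $A$ and $B=A+i+j$. The two adjacent maximal cones arise by inserting $A+i$ or $A+j$ as a minimal element of the tree. Let $v$ and $v'$ be their points. They agree on all members of $J$, so $v-v'=\kappa(e_i-e_j)$, where
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa&=v(A+i)+v'(A+j)-v(A)-v(B)\\
&=\nu(A;i,j)+\big[h(e_A+e_B)-\langle e_A+e_B,v\rangle\big].
\end{aligned}
\end{equation}
Since $w_i\ge w_j$ on the cone of $v$, the wall-crossing condition is $\kappa>0$. For given $A,i,j$ we can choose the wall so that $\{A,B\}\cap L$ is a filter, and then the bracket vanishes. So the conditions $\nu>0$ are necessary. Conversely, if all $\mu\ge0$, then $h$ is convex on the cone spanned by $\{e_X:X\in\pi\}$ for each flag $\pi$. The bracket is then nonnegative for every wall, and $\kappa\ge\nu(A;i,j)$. The same argument applies to the weak inequalities.
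\end{proof}

\begin{lem}\label{lem:irred}
For each form in \eqref{eq:ineq} there is a pair $(b,m)$ on which this form is negative and all the others are positive.
\end{lem}

\begin{proof}
We may ignore the convention $b([n])=0$, since subtracting a multiple of $|A|$ from $b(A)$ changes no form. We choose the unknowns in stages: first the $m(A,B)$ with $A,B\in L$ by decreasing $|B\setminus A|$, and then the $b(B)$ by increasing $|B|$. The condition $\mu(A,B;a,c)>0$ is a lower bound on $m(A,B)$ in terms of earlier stages. The condition $\nu(A;i,j)>0$ is an upper bound on $b(A+i+j)$ in terms of earlier stages. So the conditions of any stage can be met regardless of earlier choices, with any of the $m$'s as large, and any of the $b$'s as negative, as we like. It suffices to make the given bound strictly stronger than the other bounds on its unknown, for then we can violate it alone.

For $\mu(A,B;a,c)$, take $m(A-a,B)$ very large if $|A|\ge2$, and take $m(A,B+c)$ very large if $|B|\le n-2$. The given bound contains all these large terms with positive sign, and the bound for any other pair $(a',c')$ misses at least one. For $\nu(A;i,j)$, take $b(A+i)$ and $b(A+j)$ very negative. No other bound on $b(A+i+j)$ contains both.
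\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
By Proposition \ref{prop:unique} and Theorem \ref{thm:CL}, the polytopes in question are those with normal fan $\Xi_d$. Lemmas \ref{lem:PL} and \ref{lem:walls} identify their support functions and vertices. The deformation cone is full-dimensional in the space of pairs $(b,m)$, so by Lemma \ref{lem:irred} the forms define distinct facets. There are $n(n-1)(3^{n-2}-2^{n-2})$ forms $\mu$ and $\binom n22^{n-2}$ forms $\nu$, which gives the stated total.
\end{proof}

\subsection{Minkowski decomposition of the symmetric realizations}
On $\fS_n$-invariant pairs $(b,m)$ the forms depend only on cardinalities. Write $\mu_{kl}$ for $\mu(A,B;a,c)$ with $|A|=k$ and $|B|=l$, and write $\nu_k$ for $\nu(A;i,j)$ with $|A|=k-1$. For $k\in[d]$ let $H_k=\conv(\fS_n\cdot e_{[k]})$ be the hypersimplex. For $1\le i<j\le d$ let
\[Q_{ij}=\conv\big(\fS_n\cdot\{z_{ij}+e_r-e_{r+1}:i\le r\le j\}\big),\qquad z_{ij}=\sum_{k\in[i-1,j+1]\cap[d]}e_{[k]}.\]
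We translate these lattice polytopes into $V$ along $(1,\dots,1)$.

\begin{thm}\label{thm:mink}
Every $\fS_n$-invariant polytope in $V$ whose normal fan coarsens $\Xi_d$ is a unique nonnegative Minkowski combination of the $H_k$ and $Q_{ij}$, namely
\[\sum_{k=1}^d\nu_kH_k+\sum_{1\le i<j\le d}\mu_{ij}Q_{ij}.\]
All nonnegative coefficients occur, and the sum is a $d$-permuto-associahedron if and only if they are all positive.
\end{thm}

\begin{proof}
The invariant pairs form a space of dimension $d+\binom d2$, which is also the number of forms $\nu_k,\mu_{kl}$. By Theorem \ref{thm:nested} and Lemma \ref{lem:walls}, it suffices to show that the support functions of the $H_k$ and $Q_{ij}$ lie in this space and are dual to these forms. Write $w=\sum u_ke_{[k]}$ with $u\ge0$, and identify $\pi_0$ with $[d]$. For an invariant pair with all $\mu\ge0$, equation \eqref{eq:kappa} shows that
\begin{equation}\label{eq:numin}
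\nu_k=\min\{v_k-v_{k+1}\ :\ v=v_{\pi_0,T},\ k\text{ is $\preceq_T$-minimal}\}.
\end{equation}
The support function of $H_k$ is linear in $u$, with maximizer $e_{[k]}$. So all $\mu$ vanish on it, and $\nu_l=\delta_{kl}$.

The points $z_{ij}+e_r-e_{r+1}$ have weakly decreasing coordinates. By the rearrangement inequality, the support function of $Q_{ij}$ at $w$ is a linear function plus $\max(u_i,\dots,u_j)$. This is linear on each $\sigma(\pi_0,T)$, because $[i,j]$ has a $\preceq_T$-largest element $r$. For $k<l$ we find $m([k],[l])=1$ if $i\le k$ and $l\le j$, and $m([k],[l])=0$ otherwise. Hence $\mu_{kl}=\delta_{ki}\delta_{lj}$.

If $k$ is $\preceq_T$-minimal, then $r\ne k$, since $i<j$. So $v_k-v_{k+1}$ is $1$ if $k\in[i-1,j+1]$ and $|r-k|\neq1$, and is $0$ otherwise. Each $k\in[i-1,j+1]\cap[d]$ has a neighbor $r\in[i,j]$, and there is a binary tree with root $r$ in which $k$ is minimal. By \eqref{eq:numin}, all $\nu_k$ vanish on $Q_{ij}$.
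\end{proof}

We end by locating the polytopes of \cite{CL} in this cone. Let $\alpha\in\R^n$ and $\beta\in\R^d$ be strictly increasing; after a translation we may assume $\sum\alpha_i=0$. Put $s(t)=\beta_1+\dots+\beta_t$, with $s(t)=0$ for $t\le0$. In our notation, $\PA(\alpha,\beta)$ is the convex hull of the $\fS_n$-orbits of the points $v_T$ given by
\begin{equation}\label{eq:CLvertex}
v_T([k])=\alpha_{n+1-k}+\dots+\alpha_n+s(c-a-1)-s(k-a-1)-s(c-k-1).
\end{equation}
Here $T$ is a binary tree on $\pi_0$, and $a,c$ are the cardinalities of $[k]^-,[k]^+$. The hypothesis of \cite[Theorem 6.4]{CL} is that every $v_T$ has strictly decreasing coordinates.

\begin{cor}\label{cor:CL}
This hypothesis holds if and only if the $d$ numbers
\[\gamma_l=\alpha_{l+1}-\alpha_l+3\beta_1+s(l-2)+s(d-l-1)-s(d)\qquad(l\in[d])\]
are positive. In that case
\[\PA(\alpha,\beta)=\sum_{l=1}^d\gamma_lH_{n-l}+\sum_{1\le i<j\le d}(\beta_{j-i+1}-\beta_{j-i})\,Q_{ij}.\]
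\end{cor}

\begin{proof}
Formula \eqref{eq:CLvertex} is \eqref{eq:vertex} for the invariant pair with
\begin{align*}
b([k])&=\alpha_{n+1-k}+\dots+\alpha_n+s(d)-s(k-1)-s(d-k),\\
m([i],[j])&=s(j-i-1)-s(j-1)-s(d-i)+s(d).
\end{align*}
Substitution gives $\mu_{ij}=\beta_{j-i+1}-\beta_{j-i}>0$ and $\nu_k=\gamma_{n-k}$. If every $v_T$ is strictly decreasing, then all $\nu_k>0$ by \eqref{eq:numin}. Conversely, suppose that all $\nu_k>0$. By Theorem \ref{thm:nested}, $v_T$ is the unique maximizer of some strictly decreasing $w$ over an invariant polytope, and exchanging two adjacent coordinates of $v_T$ gives a different vertex. So $v_T$ is strictly decreasing. The decomposition follows from Theorem \ref{thm:mink}.
\end{proof}

\section{Comparison to previous work}\label{sec:comp}

\subsection{Earlier realizations}
The polytopes of \cite{RZ,Gai,CL} are symmetric, so they all lie in the manifold of Corollary \ref{cor:sym}. Castillo and Liu \cite{CLsym} later described the normal fan of the symmetrization of a polytope under a reflection group. Corollary \ref{cor:sym} measures how much freedom that method has for Kapranov's poset. Gaiffi's polytopes have normal fan $\Xi_d$ \cite[Section 7]{CL}, so Theorem \ref{thm:mink} covers them as well.

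\subsection{Deformation cones and Minkowski sums}
The deformation cone of $\Br_d^2$ was determined in \cite{CLdef}, and those of nestohedra by Padrol, Pilaud and Poullot \cite{PPP}. Section \ref{sec:nested} follows their wall-crossing approach, for a fan that is not simplicial. The idea of meeting the equations at non-simple vertices by writing each right-hand side as a sum of local terms also appears in the construction of cosmohedra \cite{AFV}. The polytope $K(Q)$ is built in the spirit of \cite{Gai} and of the chiseled polytopes of \cite{AAFV}.

Castillo and Liu noted in \cite[Section 6]{CL} that they had no Minkowski decomposition of $\PA(\alpha,\beta)$. Backman and Castillo \cite{BC} constructed an indecomposable basis for the deformations of the nested permutohedron. It expresses these polytopes as signed Minkowski sums, and they computed the coefficients for a three-dimensional realization. Corollary \ref{cor:CL} is a positive decomposition in all dimensions, although we do not claim that its summands are indecomposable. Ivanovi\'c's Minkowski sums \cite{Iva} realize the simple permutoassociahedron, which has a different face poset.

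\subsection{Realization spaces}
In the polar polytope, Lemma \ref{lem:quad} says that the vertices form a net of planar quadrilaterals. The propagation of such nets from initial data is a theme of discrete differential geometry \cite{DS}. Adiprasito and Ziegler \cite{AZ} used propagation of this kind to construct polytopes with small realization spaces. Lemmas \ref{lem:seedquad} and \ref{lem:local} determine exactly which initial data are consistent for the permuto-associahedron.

Theorem \ref{thm:main} removes every equation from the realization problem, but the remaining inequalities are nonlinear, and we have not determined the topology of their solution set. Ceballos and Ziegler \cite{CZ} asked about the space of realizations of the associahedron, and the corresponding problem here is the following.

\begin{ques}\label{ques}
Is the space of $d$-permuto-associahedra modulo affine transformations connected, or even contractible? Is the manifold of symmetric realizations in Corollary \ref{cor:sym} contractible, modulo the map $x\mapsto-x$?
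\end{ques}

\end{document}
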